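\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pol}{\mathcal{P}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Poisson suspensions and the isomorphism problem in zero entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a mixing Poisson suspension of zero entropy need not determine its base. We construct continuum many conservative ergodic infinite measure preserving transformations, none of which is a factor of another, whose Poisson suspensions are all isomorphic, mixing and of zero entropy. The isomorphisms are explicit and work at every intensity. We give applications to centralizers and to stationary infinitely divisible processes.
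\end{abstract}

\maketitle

\section{Introduction}

An infinite measure preserving transformation $T$ moves the particles of a Poisson process, and so defines a probability preserving transformation $T_*$, its Poisson suspension. This construction lets one study infinite measure systems with the tools of classical ergodic theory. A basic question about it is how much it forgets: if two suspensions are isomorphic, must their bases be isomorphic?

In positive entropy the answer is no, because of Ornstein's theorem. Dissipative transformations and null recurrent random walks both have Bernoulli suspensions (see \cite{Kal,Gra}), so even conservativity is lost. In zero entropy, all the published results we know of point the other way. Roy \cite{Roy} proved that, when the maximal spectral types are singular to their higher convolution powers, every isomorphism of suspensions comes from an isomorphism of the bases. Rigidity of this kind lies behind the prime suspensions of Parreau and Roy \cite{PR} and the suspensions without roots of Ryzhikov \cite{Ryz}. Janvresse, Roy and de la Rue \cite{JRR1,JRR2} obtained it from hypotheses on the Cartesian powers of the base. For any conservative ergodic base, Meyerovitch \cite{Mey} showed that the particles cannot be thinned or matched by a deterministic equivariant rule.

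These results suggest that zero entropy, perhaps together with mixing, should make the suspension a complete invariant of its base. We show that it does not. Theorem \ref{thm:main} gives continuum many conservative ergodic systems, none a factor of another, that all have the same suspension up to isomorphism. This suspension has zero entropy and is mixing of all orders.

The idea is the following. Each particle moves according to a rank one transformation and carries a mark, which is a binary sequence indexed by its visits to a fixed set. The mark is uniformly distributed on a coset of a linear code of rate zero, and our bases differ only in the choice of the coset. By recording the visits of the \emph{other} particles, a particle can write down a word in any of the cosets we use. Adding this word to its mark gives the isomorphism of the suspensions (Theorem \ref{thm:iso}). A particle on its own cannot produce such a word, and this is why the bases are not isomorphic (Theorem \ref{thm:noniso}).

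Several known ideas enter the proof. Marks subject to linear relations along the blocks of a tower appear in de la Rue's relative version \cite{Rue} of Ledrappier's example \cite{Led}. That the translates of a sequence can lie close to a linear space of small dimension is the theme of the work on matrix rigidity in \cite{AW,DL}. Parity relations were used to prove that equivariant maps are affine by Kitchens and Schmidt \cite{KS}. Our main difficulty is that such arguments need relations with a bounded number of terms, which mixing of all orders rules out. We get around it with a variant of Smolensky's dimension argument \cite{Smo} (Lemma \ref{lem:equi}). It allows us to use short relations between times that the particles never reach.

In the last section we deduce that a mixing suspension of zero entropy can commute with uncountably many non-Poissonian automorphisms. We also show that mixing infinitely divisible processes of zero entropy can be isomorphic when their L\'evy systems are not.

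\section{Poisson suspensions}

\subsection{Poisson measure, marks, Mecke's formula}

Let $(X,\mu)$ be a nonatomic $\sigma$-finite Lebesgue space. We write $X^*$ for the space of counting measures on $X$, $\mu^*$ for the law of the Poisson process of intensity $\mu$, and $N(B)$ for the number of particles in $B$. A configuration is identified with its set of atoms. An automorphism $T$ of $(X,\mu)$ induces the automorphism $T_*\xi=\xi\circ T^{-1}$ of $(X^*,\mu^*)$. Automorphisms of this form are called \emph{Poissonian}.

The transformation $T$ is of \emph{zero type} if $\mu(B\cap T^{-n}B)\to0$ whenever $\mu(B)<\infty$. In that case $T_*$ is mixing of all orders (see \cite[Theorem 3.4]{Roy}, where this is attributed to Marchat).

We use two standard facts (\cite[Theorems 5.6 and 4.1]{LP}). The first is the marking theorem. Suppose that $X$ is a set of pairs $(x,u)$ and that $\mu=\int\delta_x\otimes\mu_x\,d\nu(x)$, where the $\mu_x$ are probability measures and $\nu$ is $\sigma$-finite and nonatomic. Then under $\mu^*$ the positions $x$ form a Poisson process of intensity $\nu$. Given the positions, the marks $u$ are independent with laws $\mu_x$. The second is Mecke's formula: for measurable $f\geq0$,
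\[
\int\sum_{x\in\xi}f(x,\xi)\,d\nu^*(\xi)=\iint f(x,\xi+\delta_x)\,d\nu(x)\,d\nu^*(\xi).
\]

\subsection{The isomorphism problem}

Throughout, $\F$ is the field with two elements and $\N=\{1,2,\dots\}$. A measurable map $\theta$ from $(X,\mu,T)$ to $(X',\mu',T')$ is called a \emph{morphism} if $\mu\circ\theta^{-1}\ll\mu'$ and $\theta T=T'\theta$ a.e. Factor maps are morphisms, even if they rescale the measure.

\begin{thm}\label{thm:main}
There are conservative ergodic infinite measure preserving systems $(X_a,\mu_a,T_a)$, $a\in\F^{\N}$, with the following properties.
\begin{enumerate}
\item For each $\lambda>0$, the suspensions $(X_a^*,(\lambda\mu_a)^*,T_{a*})$, $a\in\F^\N$, are all isomorphic. They are mixing of all orders and have zero entropy.
\item If $a$ and $b$ differ in infinitely many places and $b$ has infinitely many nonzero terms, there is no morphism from $T_a$ to $T_b$.
\item $T_a$ and $T_b$ are isomorphic if and only if $a$ and $b$ differ in finitely many places.
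\end{enumerate}
\end{thm}

The theorem follows from Proposition \ref{prop:basic} and Theorems \ref{thm:iso} and \ref{thm:noniso}.

\section{Polynomials in the residues of an integer}

In this section all intervals are intervals of integers.

\subsection{Equidistribution}

Let $M\geq3$ be odd, let $\Pi$ be a finite set of primes not dividing $M$, and put $K=\prod_{p\in\Pi}p$. Let $\Pol_d$ be the linear span of the functions $\Z\to\F$ that have a period of the form $M\prod_{p\in J}p$, with $J\subset\Pi$ and $|J|\leq d$. These spaces are translation invariant, and $\Pol_d\Pol_{d'}\subset\Pol_{d+d'}$. Put $n_d=\dim\Pol_d$ and $n_{-1}=0$.

By the Chinese remainder theorem, the functions of period $MK$ form the space $\F^{\Z/M}\otimes\bigotimes_p\F^{\Z/p}$. Choosing in each $\F^{\Z/p}$ a basis that contains the constant $1$, we find
\[
n_d-n_{d-1}=M\sum_{|J|=d}\ \prod_{p\in J}(p-1)\leq\alpha MK .
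\]
Here $\alpha$ is the largest atom of the law of a sum of independent Bernoulli variables with parameters $1-1/p$, $p\in\Pi$. Since $\sum1/p$ diverges, the variance of this sum can be made arbitrarily large. By the central limit theorem, \emph{$\alpha$ can therefore be made arbitrarily small, using only primes above any given bound}.

For a periodic $f:\Z\to\F$, let $\dens(f)$ be the density of its support.

\begin{lem}\label{lem:equi}
Let $D\geq0$ and $\gamma=(D+1)\alpha M$. Then $\dim\Pol_D\leq\gamma K$. For every $f\in\Pol_D$ and every nonempty interval $I$ with $|I|\leq MK$,
\[
\bigl|\,|I\cap\supp f|-\dens(f)\,|I|\,\bigr|\leq\gamma K .
\]
\end{lem}

\begin{proof}
The first assertion is clear. Next we claim that restriction to $n_d$ consecutive integers is a bijection from $\Pol_d$ onto $\F^{n_d}$. Let $H_l$ be the space of elements of $\Pol_d$ that vanish on $[0,l)$. If $H_l=H_{l+1}$, then by translation invariance the elements of $H_l$ vanish on $[0,\infty)$, and by periodicity $H_l=0$. So the dimension of $H_l$ drops at each step until it is zero. Hence $H_{n_d}=0$, which proves the claim.

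Choose $d$ with $n_{d-1}<|I|\leq n_d$, and let $\rho=\dim(f\Pol_d)$. Since $\Pol_d$ restricts onto $\F^I$, we have $\rho\geq|I\cap\supp f|$. Let $I'$ be a translate of $I$, and enlarge it to an interval of length $n_{d+D}$. Restriction to the enlarged interval is injective on $f\Pol_d\subset\Pol_{d+D}$. Hence
\[
\rho\leq|I'\cap\supp f|+n_{d+D}-n_{d-1}\leq|I'\cap\supp f|+\gamma K .
\]
Exchanging $I$ and $I'$, we see that the two counts differ by at most $\gamma K$. Now average over $MK$ consecutive translates $I'$.
\end{proof}

\subsection{One step of the construction}

For $g:\F^n\times\F^{n'}\to\F$, let $\dist(g)$ be the minimum, over linear forms $\varphi$ on $\F^n$, of the proportion of pairs $(z,y)$ with $g(z,y)\neq\varphi(z)$.

In the next proposition, $C$ will be the set of positions of the columns at one stage of a rank one construction. Marks will be constrained only on the small subset $L$. The relation $(c,c')\in\Gamma$ will mean that a particle in column $c$ may record a particle in column $c'$.

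\begin{prop}\label{prop:step}
Let $1\leq t\leq t'$ and $q\geq1$ be integers, and let $0<\eta<1$ and $0<\varepsilon\leq1/20$. Put $M=2^{t+1}-1$. There exist an integer $K$, nonempty sets $L\subset C\subset[0,K)$, subspaces $U\subset V\subset\F^L$ and a set $\Gamma\subset C\times C$ with the following properties.
\begin{itemize}
\item[(a)] $|C\cap(C+s)|\leq\eta|C|$ for all $s\neq0$, and $\varepsilon/2\leq|L|/|C|\leq4\varepsilon$.
\item[(b)] $V$ contains the constants, $\dim V\leq|L|/2$, and no coordinate vanishes identically on $U$.
\item[(c)] $\Gamma$ contains $(C\setminus L)\times C$. If $c\in L$, then $(c,c')\in\Gamma$ for all but at most $10\varepsilon|C|$ values of $c'\in C$.
\item[(d)] For $s\in\Z$ and $c\in C$ put $v_s(c)=1_\Gamma(c,c+s)$. The restriction to $L$ of a product $v_{s_1}\cdots v_{s_l}$ belongs to $V$ if $1\leq l\leq t'$, and to $U$ if $1\leq l\leq t$.
\item[(e)] Let $n+n'\leq q$ and $g:\F^n\times\F^{n'}\to\F$. If $(z,y)$ is uniformly distributed on $U^n\times V^{n'}$, then
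\[
\E\min_{v\in U}\bigl|\{c\in L:\ g(z(c),y(c))\neq v(c)\}\bigr|\geq\Bigl(\frac{\dist(g)}{2M}-\eta\Bigr)|L| .
\]
\end{itemize}
\end{prop}

\begin{proof}
Choose $r$ with $12\cdot2^{-r}\leq\eta$. For every large prime $p$ there is a map $\ell_p:\Z/p\to\F^r$ such that
\begin{itemize}
\item[-] $\ell_p$ takes each value with frequency at least $2^{-r-1}$;
\item[-] for $s\not\equiv0\pmod p$, the map $k\mapsto(\ell_p(k),\ell_p(k+s))$ takes each value with frequency at most $2^{1-2r}$.
\end{itemize}
Indeed, for a uniformly random map, each of these $O_r(p)$ conditions fails with probability exponentially small in $p$, by the bounded differences inequality.

Put $d=t'r$ and $D=qd+r$. Choose a set $\Pi$ of such primes, all larger than $M$, so that $\varepsilon K\geq100$ and $\gamma=(D+1)\alpha M\leq2^{-r}\eta\varepsilon/100$. Let $\chi$ be the indicator of the set of $k\in\Z$ with $\sum_{p\in\Pi}\ell_p(k)=0$. It has period $K$. It is a product of $r$ elements of $\Pol_1$, so it lies in $\Pol_r$. Conditioning on all residues but one gives
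\begin{equation}\label{eq:chi}
\delta:=\dens(\chi)\geq2^{-r-1},\qquad
\dens\bigl(\chi\,\chi(\cdot+s)\bigr)\leq2^{1-2r}\quad\text{if }K\nmid s .
\end{equation}

Let $\zeta$ generate the multiplicative group of the field with $2^{t+1}$ elements, and put $\varrho(k)=\operatorname{Tr}(\zeta^k)\in\F$. This function has period $M$ and density $2^t/M>1/2$. A product of $l$ translates of $\varrho$, with $1\leq l\leq t$, has the form $P(\zeta^k)$, where $P$ is a polynomial of degree at most $t$ on the vector space $\F^{t+1}$ and $P(0)=0$. Such a polynomial sums to zero over $\F^{t+1}$. So \emph{the product sums to zero over any complete set of residues modulo $M$}.

Put $m=\lceil\varepsilon K\rceil$ and $I=[0,m)$, and define
\begin{gather*}
L=I\cap\supp\chi,\qquad C=L\cup\bigl([m,K)\cap\supp(\chi\varrho)\bigr),\\
\Gamma=\{(c,c')\in C\times C:\ c\notin L\ \text{ or }\ I+c'-c\subset[m,K)\},\\
\Pol_d^0=\Bigl\{f\in\Pol_d:\ \sum_{h=0}^{M-1}f(k+hK)=0\ \text{ for all }k\Bigr\}.
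\end{gather*}
Let $V$ and $U$ be the spaces of restrictions to $L$ of $\Pol_d$ and $\Pol_d^0$.

We have $\varepsilon K\leq m\leq1.01\,\varepsilon K$ and $\gamma K\leq\eta\delta m/50$. Also $\dens(\chi\varrho)>\delta/2$, since $K$ and $M$ are coprime. Lemma \ref{lem:equi}, applied to $\chi$ and $\chi\varrho$, gives
\[
\bigl||L|-\delta m\bigr|\leq\gamma K,\qquad \delta K/3\leq|C|\leq\delta K .
\]
The bounds on $|L|/|C|$ follow. For $0<|s|<K$, \eqref{eq:chi} gives $|C\cap(C+s)|\leq2^{1-2r}K\leq12\cdot2^{-r}|C|$, and for $|s|\geq K$ the intersection is empty. This proves (a).

For (b), we have $\dim V\leq\gamma K\leq|L|/2$. The integers $k+hK$, $0\leq h<M$, represent all residues modulo $M$. So $\Pol_d^0$ contains every function of period $M$ that sums to zero over a period, and no coordinate vanishes on $U$.

For (c), let $c\in L$. If $(c,c')\notin\Gamma$, then $c'\in[0,2m)\cup[K-m,K)$. By Lemma \ref{lem:equi}, this set contains at most $3\delta m+2\gamma K\leq10\varepsilon|C|$ points of $C$.

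For (d), note that on $L$ the function $v_s$ is either zero or equal to $(\chi\varrho)(\cdot+s)$. A product of $l\leq t'$ translates of $\chi\varrho$ lies in $\Pol_d$. If $1\leq l\leq t$ it lies in $\Pol_d^0$, by the property of $\varrho$ noted above and because $\chi$ has period $K$.

It remains to prove (e). Realize $(z,y)$ as the restriction of a uniform element $(\tilde z,\tilde y)$ of $(\Pol_d^0)^n\times(\Pol_d)^{n'}$. Given $v\in U$, extend it to some $\tilde v\in\Pol_d^0$ and put
\[
f=\bigl(g(\tilde z,\tilde y)+\tilde v\bigr)\chi .
\]
As $g$ is a polynomial of degree at most $q$, we have $f\in\Pol_D$. The number of disagreements in (e) is $|I\cap\supp f|$, which is at least $\dens(f)\,m-\gamma K$. Now
\[
\sum_{h=0}^{M-1}f(k+hK)=\chi(k)\sum_{h=0}^{M-1}g\bigl(\tilde z(k+hK),\tilde y(k+hK)\bigr).
\]
The right side does not depend on $v$, and $MK\dens(f)$ is at least the number of $k\in[0,K)$ at which it equals $1$.

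For fixed $k$, the $M$-tuple $(z_h,y_h)=(\tilde z,\tilde y)(k+hK)$ is uniformly distributed subject to the single condition $\sum_hz_h=0$. Indeed, functions of period $M$ already realize all such tuples. Let $\Delta$ be the probability that $\sum_hg(z_h,y_h)=1$. The expectation in (e) is then at least
\[
\frac{\delta\Delta}{M}\,m-\gamma K\geq\frac{\Delta}{M}|L|-2\gamma K\geq\Bigl(\frac\Delta M-\eta\Bigr)|L| .
\]

We bound $\Delta$ by the Fourier analysis of the linearity test (see \cite{BLR,BCHKS}). For a linear form $\varphi$ on $\F^n$, let $G(\varphi)$ be the mean of $(-1)^{g(z,y)+\varphi(z)}$ over $\F^n\times\F^{n'}$. Expanding the condition $\sum_hz_h=0$ in characters gives $1-2\Delta=\sum_\varphi G(\varphi)^M$. Since $\sum_\varphi G(\varphi)^2\leq1$ and $M\geq3$ is odd,
\[
1-2\Delta\leq\max\bigl(0,\max_\varphi G(\varphi)\bigr)=\max\bigl(0,1-2\dist(g)\bigr).
\]
Therefore $\Delta\geq\dist(g)/2$.
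\end{proof}

The relations that define $U$ have only $M$ terms, but these terms are $K$ apart, while $C$ lies in an interval of length $K$. This is why the constant $1/(2M)$ in (e) stays fixed as the overlaps in (a) tend to zero.

\section{The bases}

\subsection{A rank one transformation}

Put $t_i=8^i$ and $M_i=2^{t_i+1}-1$. For $j\in\N$, let $\tau(j)-1$ be the exponent of $2$ in $j$. Then $\tau(j)\leq j$, and each set $\{j:\tau(j)=i\}$ is an infinite arithmetic progression. For each $j$ apply Proposition \ref{prop:step} with
\[
t=t_{\tau(j)},\qquad t'=t_j,\qquad q=j,\qquad\eta=2^{-j},\qquad\varepsilon=\varepsilon_j:=\frac1{20j}.
\]
We obtain $K_j,L_j,C_j,U_j,V_j,\Gamma_j$ and functions $v_{j,s}$. By (a), $|C_j|\geq5j|L_j|$. Choose $w_j:C_j\to\F$ that vanishes on $L_j$ and equals $1$ on a proportion of $C_j$ between $1/3$ and $1/2$. Put $P_J=C_1\times\dots\times C_J$.

Let $h_0=1$ and $h_j=4K_jh_{j-1}$. We define a rank one system $(Y,\nu,S)$ by cutting and stacking. Tower $j$ has base $A_j$ and height $h_j$, and $A:=A_0$ has measure $1$. To form tower $j$, cut tower $j-1$ into $|C_j|$ equal columns, place them at the heights $h_{j-1}c$, $c\in C_j$, and fill the other levels with spacers. Thus
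\[
A_{j-1}=\bigsqcup_{c\in C_j}S^{h_{j-1}c}A_j,\qquad\nu(A_j)=\frac1{|P_j|},\qquad h_j\geq4^j|P_j| .
\]
The system is conservative and ergodic, and $\nu$ is infinite.

A point $x\in A_i$ is described by its \emph{digits} $x_j\in C_j$, $j>i$, which record the columns it belongs to. Under the normalized measure on $A_i$ the digits are independent and uniform. After removing an invariant null set, two points $x,x'\in A_i$ are on the same orbit exactly when their digits differ in finitely many places, and then $x'=S^nx$ with $n=\sum_jh_{j-1}(x'_j-x_j)$.

A finite sum $\sum_jh_{j-1}e_j$ with $|e_j|<4K_j$ vanishes only if every $e_j$ does. Hence, if $x\in A_i$ and $n=\sum_{j>i}h_{j-1}s_j$ is a finite sum with $|s_j|<K_j$,
\begin{equation}\label{eq:return}
S^nx\in A_i\iff x_j+s_j\in C_j\ \text{ for all }j>i,
\end{equation}
and in that case the digits of $S^nx$ are the $x_j+s_j$.

\subsection{Marks}

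For $i<j$, let $W_{i,j}$ be the space of functions $C_j\to\F$ whose restriction to $L_j$ lies in $U_j$ if $\tau(j)=i$, and in $V_j$ otherwise. Proposition \ref{prop:step} shows that no coordinate vanishes identically on $W_{i,j}$, and that
\begin{gather}
\dim W_{i,j}\leq(1-\varepsilon_j/4)\,|C_j|,\label{eq:dim}\\
v_{j,s_1}\cdots v_{j,s_l}\in W_{i,j}\qquad\text{for }1\leq l\leq t_i.\label{eq:prod}
\end{gather}
For $i\leq J$ put $Z_{i,J}=W_{i,i+1}\otimes\dots\otimes W_{i,J}$. This is a space of functions on $C_{i+1}\times\dots\times C_J$, with the convention $Z_{J,J}=\F$.

For $a\in\F^\N$, let $E_J^a$ be the set of functions on $P_J$ of the form
\begin{equation}\label{eq:code}
u(c)=y+\sum_{i=1}^Jw_i(c_i)\bigl(a_i+z_i(c_{i+1},\dots,c_J)\bigr),\qquad y\in\F,\quad z_i\in Z_{i,J}.
\end{equation}
The \emph{coordinates} $(y,z_1,\dots,z_J)$ are determined by $u$. Indeed $w_1$ is not constant, so varying $c_1$ gives $z_1$; then varying $c_2$ gives $z_2$, and so on. Fixing $c_J$ maps $E_J^a$ affinely onto $E_{J-1}^a$. This map replaces $z_i$ by $z_i(\cdot,c_J)$ for $i<J$, and $y$ by $y+w_J(c_J)(a_J+z_J)$.

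For $x\in Y$ let $D(x)=\{n\in\Z:S^nx\in A\}$. If $S^nx\in A_J$, we call
\[
\Bigl\{n+\sum_{j\leq J}h_{j-1}c_j:\ c\in P_J\Bigr\}
\]
the \emph{$J$-block} of $x$ with \emph{origin} $n$, and identify it with $P_J$. The $J$-blocks partition $D(x)$. Each $(J+1)$-block is a union of $J$-blocks, and every finite subset of $D(x)$ lies in some block.

\begin{defn}
The set $E^a(x)$ of \emph{marks} over $x$ consists of those $u\in\F^{D(x)}$ whose restriction to every $J$-block belongs to $E_J^a$, for every $J$.
\end{defn}

The set $E^a(x)$ is an inverse limit of the $E_J^a$ under surjective affine maps. It is thus a coset of the compact group $E^0(x)$, and $E^a(x)+E^b(x)=E^{a+b}(x)$. Let $\mu_{a,x}$ be its Haar probability measure. Under $\mu_{a,x}$, the restriction of $u$ to any $J$-block is uniform on $E_J^a$. We set
\begin{gather*}
X_a=\{(x,u):x\in Y,\ u\in E^a(x)\},\qquad\mu_a=\int\delta_x\otimes\mu_{a,x}\,d\nu(x),\\
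T_a(x,u)=\bigl(Sx,u(\cdot+1)\bigr),\qquad\pi(x,u)=x .
\end{gather*}
Extending marks by zero makes $X_a$ a Borel subset of $Y\times\F^\Z$. The map $T_a$ preserves $\mu_a$.

On each $i$-block, the coordinate $z_i$ of a mark is an element of $\F$. We call it the \emph{$z_i$-value} of the mark on that block. The function $z_i$ in \eqref{eq:code} lists the $z_i$-values on the $i$-blocks contained in a $J$-block.

\subsection{Ergodicity, mixing and entropy}

We work on the probability space $\Omega_a=\pi^{-1}A$. For $\omega=(x,u)\in\Omega_a$, let $\beta_J(\omega)$ be the coordinates of $u$ on the $J$-block that contains $0$. A function of $(x_1,\dots,x_J)$ and $\beta_J$ is called \emph{$J$-local}. As $J$ increases, the corresponding finite $\sigma$-algebras increase and generate that of $\Omega_a$.

For $c\in C_j$ put $\omega^{j,c}=T_a^{h_{j-1}(c-x_j)}\omega$. This is the point on the orbit of $\omega$ obtained by changing the $j$-th digit to $c$. Since $T_a$ preserves $\mu_a$, for bounded $f$ we have
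\begin{equation}\label{eq:line}
\E\bigl[f(\omega^{j,c})\bigr]=\E[f\mid x_j=c].
\end{equation}

Say that $x\in A$ is \emph{$(J,j)$-good} if $w_k(x_k)=1$ for some $k$ with $J<k<j$ and $k\neq\tau(j)$. For fixed $J$, the measure of the set of $(J,j)$-good points tends to $1$ as $j\to\infty$.

\begin{lem}\label{lem:line}
Let $x$ be $(J,j)$-good, with $k$ as above, and let $\omega=(x,u)$, where $u$ has law $\mu_{a,x}$. The $J+1$ components of the random function $c\mapsto\beta_J(\omega^{j,c})$ are independent. Its $z_i$-component is uniform on $Z_{i,J}\otimes W_{i,j}$, and its $y$-component is uniform on $W_{k,j}$.
\end{lem}

\begin{proof}
Write $\beta_j(\omega)=(y,z_1,\dots,z_j)$. These variables are independent and uniform. For $i\leq J$, the $z_i$-component is $c\mapsto z_i(\cdot,x_{J+1},\dots,x_{j-1},c)$. It is the image of $z_i$ under a linear map onto $Z_{i,J}\otimes W_{i,j}$. The $y$-component is
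\[
c\mapsto y+\sum_{J<l<j}w_l(x_l)\bigl(a_l+z_l(x_{l+1},\dots,x_{j-1},c)\bigr)+w_j(c)(a_j+z_j).
\]
Since $k\neq\tau(j)$, the space $W_{k,j}$ contains the constants, $w_j$ and all the $W_{l,j}$. So it contains every term of this sum. The term $l=k$ is uniform on $W_{k,j}$ and independent of all the other variables.
\end{proof}

\begin{prop}\label{prop:basic}
Each $T_a$ is conservative, ergodic and of zero type. For each $\lambda>0$, the suspension $(X_a^*,(\lambda\mu_a)^*,T_{a*})$ is mixing of all orders and has zero entropy.
\end{prop}

\begin{proof}
Almost every forward orbit visits the finite measure set $\Omega_a$, so $T_a$ is conservative by Maharam's recurrence theorem.

By \eqref{eq:return}, $\nu(A\cap S^{-n}A)$ is zero unless $n=\sum_jh_{j-1}s_j$ with $|s_j|<K_j$. In that case it equals $\prod_j|C_j\cap(C_j-s_j)|/|C_j|$, which is at most $2^{-j}$ for every $j$ with $s_j\neq0$. The largest such $j$ tends to infinity with $|n|$. So $\mu_a(\Omega_a\cap T_a^{-n}\Omega_a)\to0$. The translates of $\Omega_a$ cover $X_a$, hence $T_a$ is of zero type, and its suspension is mixing of all orders.

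To prove ergodicity, let $f$ be a bounded invariant function. Given $\delta>0$, choose a $J$-local $g$ with $\E|f-g|<\delta$ on $\Omega_a$. Let $c,c'$ be uniform on $C_j$, independent of each other and of $\omega$. By \eqref{eq:line} and the invariance of $f$,
\[
\E\,|g(\omega^{j,c})-g(\omega^{j,c'})|<2\delta .
\]
With probability tending to $1$ as $j\to\infty$, the point $x$ is $(J,j)$-good and $c,c'$ are distinct points outside $L_j$. Given such $x,c,c'$, Lemma \ref{lem:line} shows that $\beta_J(\omega^{j,c})$ and $\beta_J(\omega^{j,c'})$ are independent and uniform. Hence $\E|g(x,u)-g(x,u')|\leq2\delta$, where $u,u'$ are independent marks over $x$. Letting $\delta\to0$, we see that $f$ depends only on $x$. Since $S$ is ergodic, $f$ is constant.

Finally we compute the entropy. For $e\in E_J^a$, let $A_{J,e}$ be the set of $(x,u)$ such that $x\in A_J$ and $u$ equals $e$ on the $J$-block with origin $0$. Let $\mathcal B_J$ be the factor of the suspension generated by the variables $N(A_{J,e})$, $e\in E^a_J$. Each $A_{J,e}$ is a finite disjoint union of translates of sets $A_{J+1,e'}$. Moreover every set of finite measure can be approximated by such unions as $J\to\infty$. So the factors $\mathcal B_J$ increase to the whole $\sigma$-algebra, and their entropies increase to that of $T_{a*}$.

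A Poisson variable of mean $s\leq1$ has entropy at most $s(2+\log(1/s))$. As $\mu_a(A_{J,e})=1/(|P_J||E_J^a|)$, for large $J$ the entropy of $\mathcal B_J$ is at most
\[
\frac\lambda{|P_J|}\Bigl(2+\log\frac{|P_J|}\lambda+\log|E_J^a|\Bigr).
\]
By \eqref{eq:dim},
\[
\frac{\log_2|E_J^a|}{|P_J|}\leq\frac1{|P_J|}+\sum_{i\leq J}\frac1{|P_i|}\prod_{i<j\leq J}\Bigl(1-\frac{\varepsilon_j}4\Bigr).
\]
Since $\sum_i1/|P_i|<\infty$ and $\sum_j\varepsilon_j=\infty$, this tends to zero by dominated convergence.
\end{proof}

\section{Isomorphism of the suspensions}

\subsection{Recording the other particles}

For $i\geq1$ and $x\in A_i$, put
\[
Q_i(x)=\{x'\in A_i:(x_j,x'_j)\in\Gamma_j\text{ for all }j>i\},\qquad
B_i(x)=\bigsqcup_{0\leq n<4^i|P_i|}S^nQ_i(x).
\]
The union is disjoint and lies in tower $i$. By Proposition \ref{prop:step}(c),
\begin{equation}\label{eq:B}
4^i\prod_{j>i,\ x_j\in L_j}(1-10\varepsilon_j)\leq\nu(B_i(x))\leq4^i .
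\end{equation}
We only consider simple configurations $\xi\in Y^*$ that are finite on every translate of every tower. They form an invariant set of full measure for every intensity. Define
\[
\kappa_i(x,\xi)=\sum_{l=1}^{t_i}\binom{\xi(B_i(x))}{l}\bmod2 .
\]
Since $2^n-1$ is odd for $n\geq1$,
\begin{equation}\label{eq:one}
\kappa_i(x,\xi)=1\qquad\text{whenever }1\leq\xi(B_i(x))\leq t_i .
\end{equation}

\begin{lem}\label{lem:record}
Let $i\leq J$ and $x\in A_J$. For $c\in C_{i+1}\times\dots\times C_J$ put $k(c)=\sum_{i<j\leq J}h_{j-1}c_j$. For every $\xi$, the function $c\mapsto\kappa_i(S^{k(c)}x,S_*^{k(c)}\xi)$ belongs to $Z_{i,J}$.
\end{lem}

\begin{proof}
For $x'\in Y$, let $f_{x'}(c)$ be the indicator of the event $S^{k(c)}x'\in Q_i(S^{k(c)}x)$. Suppose that $f_{x'}(c^0)=1$ for some $c^0$. Put $x^0=S^{k(c^0)}x'\in A_i$ and $s_j=x_j^0-c_j^0$ for $i<j\leq J$.

By \eqref{eq:return}, $S^{k(c)}x'$ lies in $A_i$ if and only if $c_j+s_j\in C_j$ for $i<j\leq J$. In that case its digits up to rank $J$ are the $c_j+s_j$. Its later digits are those of $x^0$, and they satisfy $(x_j,x^0_j)\in\Gamma_j$. Thus every $f_{x'}$ is either zero or of the form
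\[
f_{x'}(c)=\prod_{i<j\leq J}v_{j,s_j}(c_j).
\]
The integer $(S_*^{k(c)}\xi)(B_i(S^{k(c)}x))$ is the sum of the indicators $f_{S^{-n}x'}(c)$ over $x'\in\xi$ and $0\leq n<4^i|P_i|$. Only finitely many of these functions are nonzero. The $l$-th binomial coefficient of the sum is the $l$-th elementary symmetric function of its terms. For $1\leq l\leq t_i$, every product of $l$ terms lies in $Z_{i,J}$ by \eqref{eq:prod}.
\end{proof}

\subsection{Changing the coset}

Let $x\in Y$ and $n\in D(x)$, and write $n_i$ for the origin of the $i$-block of $x$ that contains $n$. For $b\in\F^\N$ consider
\begin{equation}\label{eq:e}
e_b(x,\xi)(n)=\sum_{i\geq1}b_i\,w_i\bigl((S^nx)_i\bigr)\bigl(1+\kappa_i(S^{n_i}x,S_*^{n_i}\xi)\bigr).
\end{equation}
Term by term we have
\begin{equation}\label{eq:equiv}
e_b(Sx,S_*\xi)(n)=e_b(x,\xi)(n+1).
\end{equation}

\begin{lem}\label{lem:section}
Let $\lambda>0$. For $(\lambda\nu)^*$-a.e.\ $\xi$ and every $x\in\xi$, each sum \eqref{eq:e} has finitely many nonzero terms, and $e_b(x,\xi)\in E^b(x)$.
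\end{lem}

\begin{proof}
For the first assertion, \eqref{eq:equiv} allows us to assume that $x\in A$ and $n=0$. By Mecke's formula, it is then enough to prove finiteness at $(x,\xi+\delta_x)$ for a.e.\ $x\in A$ and a.e.\ $\xi$.

The series $\sum_j\varepsilon_j1_{L_j}(x_j)$ has integral at most $4\sum_j\varepsilon_j^2<\infty$ over $A$. Fix an $x$ at which it converges. By \eqref{eq:B}, for large $i$ the Poisson variable $(S_*^{n_i}\xi)(B_i(S^{n_i}x))$ has mean between $\lambda4^i/2$ and $\lambda4^i$. It vanishes with probability at most $\exp(-\lambda4^i/2)$. By Markov's inequality, it is at least $t_i$ with probability at most $\lambda2^{-i}$. By the Borel--Cantelli lemma, it lies in $[1,t_i-1]$ for all large $i$, almost surely. Adding $\delta_x$ to $\xi$ increases it by at most $1$. So \eqref{eq:one} shows that all but finitely many terms of \eqref{eq:e} vanish.

Now fix a $J$-block of $x$. The terms of \eqref{eq:e} with $i>J$ are constant on it. For $i\leq J$, the $i$-th term is $w_i(c_i)(b_i+z_i)$, where $z_i$ is $b_i$ times a function of the kind considered in Lemma \ref{lem:record}. Hence the restriction of $e_b(x,\xi)$ to the block belongs to $E_J^b$.
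\end{proof}

\begin{thm}\label{thm:iso}
Let $a,b\in\F^\N$ and $\lambda>0$. The map
\[
\Phi:\ \sum_{x\in\xi}\delta_{(x,u_x)}\longmapsto\sum_{x\in\xi}\delta_{(x,\,u_x+e_{a+b}(x,\xi))}
\]
is an isomorphism from $(X_a^*,(\lambda\mu_a)^*,T_{a*})$ to $(X_b^*,(\lambda\mu_b)^*,T_{b*})$.
\end{thm}

\begin{proof}
In both suspensions the configuration $\xi$ of positions has law $(\lambda\nu)^*$, and $\Phi$ does not change it. Given $\xi$, the marks $u_x$ are independent with laws $\mu_{a,x}$. Each mark is translated by an element of $E^{a+b}(x)$ that depends only on $x$ and $\xi$. So, given $\xi$, the new marks are independent with laws $\mu_{b,x}$. By the marking theorem, $\Phi$ sends $(\lambda\mu_a)^*$ to $(\lambda\mu_b)^*$. The same formula defines the inverse of $\Phi$, and equivariance follows from \eqref{eq:equiv}.
\end{proof}

\section{Morphisms between the bases}

\subsection{Positions}

We first show that a morphism can move positions only by a power of $S$. Statements of this kind are familiar for rank one transformations of zero type (compare \cite{RT}).

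\begin{lem}\label{lem:position}
If $\theta$ is a morphism from $T_a$ to $T_b$, then $\pi\theta=S^n\pi$ a.e.\ for some $n\in\Z$.
\end{lem}

\begin{proof}
After composing $\theta$ with a power of $T_b$, we may assume that $\Omega'=\{\omega\in\Omega_a:\pi\theta\omega\in A\}$ has positive measure. Let $F_j$ be the set of $\omega\in\Omega'$ such that $\pi\theta\omega$ and $\pi\omega$ have different $j$-th digits.

Suppose that $\omega^{j,c_0}\in F_j$, and write the $j$-th digit of $\pi\theta\omega^{j,c_0}$ as $c_0+s$, with $s\neq0$. By equivariance and \eqref{eq:return}, $\omega^{j,c}\in\Omega'$ only if $c+s\in C_j$. So for a.e.\ $\omega$, at most $2^{-j}|C_j|$ of the points $\omega^{j,c}$ lie in $F_j$. By \eqref{eq:line}, $\mu_a(F_j)\leq2^{-j}$.

By the Borel--Cantelli lemma, $\pi\theta\omega$ is on the orbit of $\pi\omega$ for a.e.\ $\omega\in\Omega'$. Hence one of the invariant sets $\{\pi\theta=S^n\pi\}$ has positive measure, and $T_a$ is ergodic.
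\end{proof}

\subsection{Marks}

The next lemma contrasts with Lemma \ref{lem:record}. With the help of the other particles we produced codewords close to the constant $1$. From its own position and mark, a particle can produce only linear ones.

\begin{lem}\label{lem:linear}
Let $i\in\N$ and let $f:\Omega_a\to\F$ be measurable. Assume that, for every $j>i$ with $\tau(j)=i$, the function $c\mapsto f(\omega^{j,c})$ belongs to $W_{i,j}$ almost surely. Then for a.e.\ $x\in A$, the function $f(x,\cdot)$ agrees $\mu_{a,x}$-a.e.\ with a finite, possibly empty, sum of $z_i$-values.
\end{lem}

\begin{proof}
Let $\delta>0$. Choose $J\geq i$ and a $J$-local function $g:\Omega_a\to\F$ with $\mu_a(f\neq g)<\delta$. Write $g(\omega)=g_p(\beta_J(\omega))$, where $p=(x_1,\dots,x_J)$. Fix bases of the spaces $Z_{l,J}$. Then $g_p$ is a function on $\F^n\times\F^{n'}$, where the first $n$ variables describe $z_i$, and the others describe $y$ and the $z_l$ with $l\neq i$.

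Take $j>J$ with $\tau(j)=i$ and $j\geq n+n'$, and let $x$ be $(J,j)$-good. By Lemma \ref{lem:line}, the restriction of $c\mapsto\beta_J(\omega^{j,c})$ to $L_j$ is uniform on $U_j^n\times V_j^{n'}$ under $\mu_{a,x}$. By hypothesis, the restriction of $c\mapsto f(\omega^{j,c})$ to $L_j$ lies in $U_j$. Proposition \ref{prop:step}(e) shows that the expected proportion of $c\in L_j$ with $g(\omega^{j,c})\neq f(\omega^{j,c})$ is at least $\dist(g_p)/(2M_i)-2^{-j}$. Integrating in $x$ and using \eqref{eq:line}, we get
\begin{equation}\label{eq:lower}
\mu_a(f\neq g\mid x_j\in L_j)\geq\frac{\E\dist(g_p)}{2M_i}-o(1)
\end{equation}
as $j\to\infty$ with $\tau(j)=i$.

The events $\{x_j\in L_j\}$ are independent. Their probabilities $p_j\geq\varepsilon_j/2$ have an infinite sum over the progression $\{\tau(j)=i\}$. Take all sums below over $j\leq R$ in this progression. The ratio $\sum1_{L_j}(x_j)/\sum p_j$ has mean $1$ and variance at most $1/\sum p_j$, so it tends to $1$ in $L^2$ as $R\to\infty$. Integrating it over $\{f\neq g\}$ gives
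\[
\frac{\sum p_j\,\mu_a(f\neq g\mid x_j\in L_j)}{\sum p_j}\longrightarrow\mu_a(f\neq g)<\delta .
\]
Together with \eqref{eq:lower}, this shows that $\E\dist(g_p)\leq2M_i\delta$.

Let $\Lambda_x$ be the set of finite sums of $z_i$-values, regarded as functions on $E^a(x)$. We have proved
\[
\int_A\ \inf_{\varphi\in\Lambda_x}\mu_{a,x}\bigl(f(x,\cdot)\neq\varphi\bigr)\,d\nu(x)\leq(2M_i+1)\delta .
\]
As $\delta$ is arbitrary, the infimum is zero for a.e.\ $x$. Two distinct elements of $\Lambda_x$ differ with probability $1/2$, so the infimum is attained.
\end{proof}

\begin{thm}\label{thm:noniso}
If there is a morphism from $T_a$ to $T_b$, then $b$ or $a+b$ has finite support. Moreover $T_a$ and $T_b$ are isomorphic if and only if $a+b$ has finite support.
\end{thm}

\begin{proof}
By Lemma \ref{lem:position} we may assume that the morphism has the form $\theta(x,u)=(x,\theta_xu)$. Then $\theta(\omega^{j,c})=(\theta\omega)^{j,c}$. By the definition of $E^b(x)$, the $z_i$-value of $\theta\omega$ on the $i$-block containing $0$ satisfies the hypothesis of Lemma \ref{lem:linear}. By equivariance we obtain, for a.e.\ $x$:
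\begin{itemize}
\item[$(*)$] for every $i$, each $z_i$-value of $\theta_xu$ agrees, for a.e.\ $u$, with a fixed finite sum of $z_i$-values of $u$.
\end{itemize}
Let $n,n'\in D(x)$. Applying \eqref{eq:code} on a block that contains both, we see that $u\mapsto(\theta_xu)(n)+(\theta_xu)(n')$ agrees a.e.\ with a continuous affine function.

We now show that $\theta_x$ itself is affine. For $v\in E^0(x)$ and $n\in D(x)$ put
\[
H(x,v)=\Bigl|\int(-1)^{(\theta_x(u+v))(n)+(\theta_xu)(n)}\,d\mu_{a,x}(u)\Bigr| .
\]
Changing $n$ multiplies the integrand by a sign that does not depend on $u$. So $H$ does not depend on $n$, and it is an invariant function on $(X_0,\mu_0,T_0)$. By Proposition \ref{prop:basic} it is a.e.\ constant. It is continuous in $v$ and equals $1$ at $v=0$, and Haar measure has full support. Hence $H(x,\cdot)\equiv1$ for a.e.\ $x$.

Thus $u\mapsto(-1)^{(\theta_xu)(n)}$ is an eigenfunction of every translation. After choosing an origin in $E^a(x)$, it is a character up to sign. Therefore $\theta_x$ agrees a.e.\ with a continuous affine map $E^a(x)\to E^b(x)$, and we replace it by this map. Its values are limits of averages over shrinking cylinders, so they are measurable in $(x,u)$. By continuity, for a.e.\ $x$, equivariance and $(*)$ now hold for \emph{every} $u\in E^a(x)$.

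For $x,x'\in A$ on the same orbit, consider the finite sum
\[
\psi_a(x,x')=\sum_ia_i\bigl(w_i(x_i)+w_i(x'_i)\bigr).
\]
Let $O^a(x)$ be the set of marks in $E^a(x)$ whose $z_i$-values all vanish, for every $i$. By \eqref{eq:code}, these are the solutions of
\[
u(n)+u(n')=\psi_a(S^nx,S^{n'}x),\qquad n,n'\in D(x).
\]
There are exactly two solutions, and they differ by the constant $1$. By $(*)$, $\theta_x$ maps $O^a(x)$ into $O^b(x)$. This restricted map is either bijective or constant. By ergodicity of $S$, the same alternative holds for a.e.\ $x$. Put $\iota=1$ in the first case and $\iota=0$ in the second.

For $x\in A$, the quantity $F(x)=(\theta_xu)(0)+\iota u(0)$ is the same for both $u\in O^a(x)$. By equivariance,
\[
F(x)+F(x')=\psi_{b+\iota a}(x,x')
\]
for a.e.\ $x\in A$ and all $x'\in A$ on its orbit. Let $x'$ be obtained from $x$ by resampling the $i$-th digit. Since $F$ is measurable, the left side equals $1$ with probability tending to $0$ as $i\to\infty$. If $b_i+\iota a_i=1$, the right side equals $1$ with probability at least $4/9$. So $b+\iota a$ has finite support, which is the first assertion.

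If $T_a$ and $T_b$ are isomorphic, apply this in both directions. Either $a+b$ has finite support, or both $a$ and $b$ do, and then so does $a+b$. Conversely, suppose that $a+b$ has finite support. Then adding to each mark the sequence $n\mapsto\sum_i(a_i+b_i)w_i((S^nx)_i)$ is an isomorphism from $T_a$ to $T_b$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Consequences}

\subsection{Centralizer}

Under the spectral hypothesis of \cite[Proposition 5.2]{Roy}, every automorphism that commutes with a suspension is Poissonian. That hypothesis cannot be replaced by mixing and zero entropy.

\begin{prop}
For every $a$, the centralizer of $(X_a^*,\mu_a^*,T_{a*})$ contains a group isomorphic to $\F^\N$ in which only the identity is Poissonian.
\end{prop}

\begin{proof}
For $x\in A_i$ put $\kappa'_i(x,\xi)=\xi(SQ_i(x))\bmod2$. Define $e'_b$ by \eqref{eq:e}, with $\kappa'_i$ in place of $1+\kappa_i$. We have $\sum_i\nu(A_i)<\infty$, and $x\notin SQ_i(x)$ for $x\in A_i$. So Mecke's formula and the Borel--Cantelli lemma show that the sums are finite for a.e.\ $\xi$ and all $x\in\xi$. The proof of Lemma \ref{lem:record} applies to $\kappa'_i$, hence $e'_b(x,\xi)\in E^0(x)$.

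As in Theorem \ref{thm:iso}, adding $e'_b(x,\xi)$ to the marks defines an automorphism $\Psi_b$ that commutes with $T_{a*}$. Clearly $\Psi_b\Psi_{b'}=\Psi_{b+b'}$.

Suppose that $\Psi_b=R_*$ for an automorphism $R$ of $(X_a,\mu_a)$. By Mecke's formula, for a.e.\ $(x,u)$ and a.e.\ $\xi$, the point $\pi R(x,u)$ belongs to $\xi\cup\{x\}$. A given point almost surely does not belong to $\xi$. Therefore $R(x,u)=(x,u+e'_b(x,\xi+\delta_x))$, and $e'_b(x,\xi+\delta_x)$ is a.s.\ constant in $\xi$.

But if $b_i=1$, each $z_i$-value of $e'_b(x,\xi+\delta_x)$ is the parity of a Poisson variable. Its mean is positive, because the product in \eqref{eq:B} is a.e.\ positive. Such a parity is not constant. Hence $b=0$.
\end{proof}

\subsection{Infinitely divisible processes}

The L\'evy measure $Q$ of a stationary infinitely divisible process is a shift invariant measure on $\mathbb R^\Z$. We call $(\mathbb R^\Z,Q)$, with the shift, its \emph{L\'evy system}. In \cite[Section 5.3]{Roy} a large class of such processes is identified with the suspensions of their L\'evy systems. Our examples show that the process need not determine this system.

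\begin{prop}
There are continuum many stationary infinitely divisible processes without Gaussian part that are mixing, have zero entropy and are pairwise isomorphic, while their L\'evy systems are conservative, ergodic and pairwise non-isomorphic.
\end{prop}

\begin{proof}
Take a Cantor set in $[1,2]$ that is linearly independent over $\mathbb Q$. Let $f_a$ be a Borel injection of $\Omega_a$ into this set, extended by zero to $X_a$. Consider the process $(\int f_a\circ T_a^n\,dN)_{n\in\Z}$ under $\mu_a^*$. It is infinitely divisible without Gaussian part. Its L\'evy measure is the image of $\mu_a$ under the injective map $\omega\mapsto(f_a(T_a^n\omega))_{n\in\Z}$. So its L\'evy system is isomorphic to $T_a$.

By linear independence, the $n$-th variable of the process determines the particles that lie in $T_a^{-n}\Omega_a$. These sets cover $X_a$, so the process is isomorphic to $T_{a*}$. Now apply Theorem \ref{thm:main}.
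\end{proof}

We leave two questions open. All our bases have the factor $S$, so they are not strongly disjoint. Can two strongly disjoint systems have isomorphic mixing suspensions of zero entropy? And can two non-isomorphic systems of zero type with singular spectrum have isomorphic suspensions?

\begin{thebibliography}{99}

\bibitem{AW} J. Alman and R. Williams, \emph{Probabilistic rank and matrix rigidity}, Proc. 49th ACM Symposium on Theory of Computing, 2017.

\bibitem{BCHKS} M. Bellare, D. Coppersmith, J. H\aa stad, M. Kiwi and M. Sudan, \emph{Linearity testing in characteristic two}, IEEE Trans. Inform. Theory 42 (1996).

\bibitem{BLR} M. Blum, M. Luby and R. Rubinfeld, \emph{Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. 47 (1993).

\bibitem{DL} Z. Dvir and A. Liu, \emph{Fourier and circulant matrices are not rigid}, Theory Comput. 16 (2020).

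\bibitem{Gra} G. Grabinsky, \emph{Poisson process over $\sigma$-finite Markov chains}, Pacific J. Math. 111 (1984).

\bibitem{JRR1} \'E. Janvresse, E. Roy and T. de la Rue, \emph{Poisson suspensions and SuShis}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017).

\bibitem{JRR2} \'E. Janvresse, E. Roy and T. de la Rue, \emph{Ergodic Poisson splittings}, Ann. Probab. 48 (2020).

\bibitem{Kal} S. Kalikow, \emph{A Poisson random walk is Bernoulli}, Comm. Math. Phys. 81 (1981).

\bibitem{KS} B. Kitchens and K. Schmidt, \emph{Isomorphism rigidity of irreducible algebraic $\Z^d$-actions}, Invent. Math. 142 (2000).

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson process}, Cambridge University Press, 2018.

\bibitem{Led} F. Ledrappier, \emph{Un champ markovien peut \^etre d'entropie nulle et m\'elangeant}, C. R. Acad. Sci. Paris 287 (1978).

\bibitem{Mey} T. Meyerovitch, \emph{Ergodicity of Poisson products and applications}, Ann. Probab. 41 (2013).

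\bibitem{PR} F. Parreau and E. Roy, \emph{Prime Poisson suspensions}, Ergodic Theory Dynam. Systems 35 (2015).

\bibitem{Roy} E. Roy, \emph{Poisson suspensions and infinite ergodic theory}, Ergodic Theory Dynam. Systems 29 (2009). Numbering as in arXiv:0801.2667.

\bibitem{Rue} T. de la Rue, \emph{An extension which is relatively twofold mixing but not threefold mixing}, Colloq. Math. 101 (2004).

\bibitem{Ryz} V. V. Ryzhikov, \emph{Poisson suspensions without roots}, arXiv:2403.08747.

\bibitem{RT} V. V. Ryzhikov and J.-P. Thouvenot, \emph{On the centralizer of an infinite mixing rank-one transformation}, Funct. Anal. Appl. 49 (2015).

\bibitem{Smo} R. Smolensky, \emph{Algebraic methods in the theory of lower bounds for Boolean circuit complexity}, Proc. 19th ACM Symposium on Theory of Computing, 1987.

\end{thebibliography}

\end{document}
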